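\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent{\em #1.}\ }{\hfill$\Box$\par\medskip}

\newcommand{\E}{{\mathbb E}}
\newcommand{\Pro}{{\mathbb P}}
\newcommand{\Var}{{\mathbb V}{\rm ar}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title{Exact tameness thresholds for percolation on trees and iterated majority}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Run dynamical percolation on a spherically symmetric tree, and let $C_n$ count the times in $[0,1]$ at which the root gains or loses its connection to level $n$. Let $w_n$ be the mean number of vertices at level $n$ connected to the root. We prove that if the tree percolates and $w_n$ is comparable to a regularly varying sequence, then $\{C_n\}$ is tight if and only if $\sum_n w_n/n^3=\infty$. This completes the classification begun by Jonasson and Steif. It also settles the case $w_n\asymp n^2$, left open by Peres, Schramm and Steif: there $C_n$ has a finite limit $C_\infty$, and $\Pro(C_\infty>x)\asymp x^{-1/2}$. The main estimate needs no regularity. However, we show that without regularity no exact test can depend only on the order of $w_n$. For iterated 3-majority we find the limit law of the number of changes for arbitrary biases.
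\end{abstract}

\noindent{\em AMS Subject classification:\/ 60K35, 60K99}\\
{\em Key words and phrases:\/ Boolean function, dynamical percolation, tameness, influence}\\
{\em Short title: Exact tameness thresholds}

\section{Introduction}

Let $X(t)$ be a stationary family of independent bits, each of which is resampled at rate 1 from its own Bernoulli distribution. For a sequence $\{f_n\}$ of Boolean functions, let $C_n$ be the number of jumps of $f_n(X(t))$ in $[0,1]$. The bits and their biases may depend on $n$. The following notions are due to Jonasson and Steif \cite{JS}.

\begin{definition}
The sequence $\{f_n\}$ is {\em lame} if $\Pro(C_n=0)\to1$, {\em tame} if $\{C_n\}$ is tight, and {\em volatile} if $C_n\to\infty$ in distribution. It is {\em semi-volatile} if
\[
\liminf_n\Pro(C_n=0)>0\quad\mbox{and}\quad\lim_{x\to\infty}\liminf_n\Pro(C_n>x)>0.
\]
A semi-volatile sequence has {\em Type 1} if $\Pro(1\le C_n\le k)\to0$ for every $k$, and {\em Type 2} otherwise.
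\end{definition}

The mean of $C_n$ is the total influence of $f_n$ \cite[Proposition 1.19]{JS}, so bounded total influence implies tameness. The converse has been studied for transitive functions by Forsstr\"om \cite{F1,F2} and Long \cite{Lo}. We locate the threshold for tameness in two of the models of \cite{JS}. The converse turns out to fail for percolation on trees and to hold for iterated 3-majority.

We begin with percolation. Take an infinite rooted tree in which every vertex at level $k-1$ has $d_k$ children. An edge between levels $k-1$ and $k$ is said to have level $k$, and is open with probability $\pi_k$. We assume, as in \cite{PSS}, that $\{\pi_k\}$ is bounded away from 0 and 1; in \cite{JS}, $\pi_k\equiv1/2$. Let $W_n$ be the number of vertices at level $n$ in the open cluster of the root, and put
\[
f_n=\one_{\{W_n>0\}},\qquad w_n=\E[W_n],\qquad R_n=\sum_{k\ge n}\frac1{w_k}.
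\]
By a theorem of Lyons \cite{Ly}, the cluster is infinite with positive probability exactly when $R_0<\infty$. We then say that the tree percolates.

For percolating trees, Theorem 1.16 of \cite{JS} gives semi-volatility when $w_n\asymp n(\log n)^\beta$ with $\beta>1$, and tameness when $w_n\asymp n^\alpha$ with $\alpha>2$. It rests on the work of Peres, Schramm and Steif \cite[Theorem 1.3]{PSS} on the set of times in $[0,1]$ at which the root percolates. They show, by a first moment bound, that this set has finitely many components if $\sum n/w_n<\infty$. They also show that it has infinitely many with positive probability if the degrees are bounded and $w_n\asymp n^\alpha$ with $1<\alpha<2$. They point out that a gap remains, containing the case $w_n\asymp n^2$. Our first result closes it for all regularly growing $w_n$.

\begin{theorem}\label{t.regular}
Suppose that the tree percolates and that $w_n$ is within constant factors of a regularly varying sequence. Then $\{f_n\}$ is tame if
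\[
\sum_{n\ge1}\frac{w_n}{n^3}=\infty,
\]
and semi-volatile otherwise.
\end{theorem}

Together with the earlier results, this gives the whole phase diagram.

\begin{corollary}\label{c.phase}
Let $\pi_k\equiv1/2$ and $w_n\asymp n^\alpha(\log n)^\beta$ with $\alpha,\beta$ real, and order pairs lexicographically. Then $\{f_n\}$ is\\
(i). lame if $(\alpha,\beta)\le(0,1)$;\\
(ii). Type 1 semi-volatile if $(0,1)<(\alpha,\beta)\le(1,2)$;\\
(iii). Type 2 semi-volatile if $(1,2)<(\alpha,\beta)<(2,-1)$;\\
(iv). tame, and not lame, if $(\alpha,\beta)\ge(2,-1)$.
\end{corollary}

Parts (i) and (ii) come from the arguments of \cite{JS} and are included for completeness.

Theorem \ref{t.regular} is deduced from a result which assumes no regularity. Let $H$ be the supremum of the heights of the {\em finite} clusters that the root has during $[0,1]$, with $H=0$ if there are none. For $k\ge1$ put
\begin{equation}\label{e.M}
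M_k=\sum_{i\ge0}\bigl(2^iR_{k_i}\bigr)^{1/2}\in(0,\infty],\qquad\mbox{where } k_i=2^{2^i-1}k.
\end{equation}

\begin{theorem}\label{t.general}
Suppose that the tree percolates.\\
(i). There is an absolute constant $K$ such that for all $n\ge1$,
\begin{equation}\label{e.main}
\Pro(H\ge n)\le K\Bigl(\sum_{k=1}^n\frac1{k^2M_k^2}\Bigr)^{-1}.
\end{equation}
If $\sum_k1/(k^2M_k^2)=\infty$, then a.s.\ the path $\{f_n(X(t))\}_{t\in[0,1]}$ is the same for all large $n$, and $\{f_n\}$ is tame.\\
(ii). If $\inf_{n\ge1}w_n/n>0$ and $\sum_k1/(k^2R_k)<\infty$, then $C_n\to\infty$ with positive probability, and $\{f_n\}$ is semi-volatile.
\end{theorem}

\noindent{\bf Remarks.} (i). If there is an integer $L$ with $R_{Ln}\le R_n/2$ for all $n\ge1$, then $M_k^2\asymp R_k$, and the two series converge or diverge together.\\
(ii). Part (i) contains the criterion $\sum n/w_n<\infty$, under which $M_k^2=O(1/k)$. It also shows that every tree with $w_n\ge cn^2/\log n$ for large $n$ is tame.\\
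(iii). Part (ii) is close to the sufficient conditions in Section 5 of \cite{PSS}, and follows that paper in applying the second moment method to the number of flips. The main new contribution is part (i).

\medskip
At $w_n\asymp n^2$ the bound (\ref{e.main}) is sharp, and the sequence is tame although its total influence diverges.

\begin{theorem}\label{t.square}
If $w_n\asymp n^2$, then a.s.\ the set of times in $[0,1]$ at which the root percolates has finitely many components, and $C_n$ has a finite limit $C_\infty$. Moreover $\E[C_n]\to\infty$, and for large $n$ and $x$,
\[
\Pro(H\ge n)\asymp\frac1{\log n},\qquad\Pro(C_\infty>x)\asymp\frac1{\sqrt x}.
\]
\end{theorem}

For irregular $w_n$, the two parts of Theorem \ref{t.general} do not cover all trees. One would like a single test in terms of the order of $w_n$, like those for percolation \cite{Ly} and for exceptional times of percolation \cite{HPS}. No such test exists.

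\begin{proposition}\label{p.notest}
There are two percolating spherically symmetric trees, with $\pi_k\equiv1/2$ and with means $w_n\le w_n'\le20w_n$, such that $\{f_n\}$ is semi-volatile on the first and tame on the second.
\end{proposition}

We turn to iterated 3-majority. Here $f_n$ is the value at the root of a ternary tree of depth $n$, whose leaves are bits with mean $p_n\in(0,1)$ and whose other vertices take the majority of their children. A vertex at height $k$ has mean $a_k$, where $a_0=p_n$ and $a_{k+1}=3a_k^2-2a_k^3$. Counting pivotal leaves gives $\E[C_n]=2\lambda_n$, where
\[
\lambda_n=p_n(1-p_n)\prod_{k=0}^{n-1}6a_k(1-a_k).
\]
For $p_n=1/2-n^\alpha(2/3)^n$, Theorem 1.25 of \cite{JS} gives volatility if $\alpha<\alpha_0:=\log_2(3/2)$ and lameness if $\alpha>\alpha_0$. We treat all biases, including those in the transition window.

\begin{theorem}\label{t.maj}
Consider iterated 3-majority with any sequence $\{p_n\}$.\\
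(i). If $\lambda_n\to\lambda<\infty$, then $C_n/2$ converges in distribution to a Poisson variable with mean $\lambda$.\\
(ii). If $\lambda_n\to\infty$, then $\{f_n\}$ is volatile.\\
(iii). If $p_n=1/2-n^{\alpha_0}(2/3)^n$ for large $n$, then $\{f_n\}$ is lame.
\end{theorem}

By passing to subsequences, we see that this sequence is lame, tame or volatile exactly when its total influence tends to 0, is bounded or tends to $\infty$, respectively. Part (i) uses the following general criterion.

\begin{proposition}\label{p.poisson}
Let $\{f_n\}$ be Boolean functions with $\E[f_n]\to0$ and $\E[C_n]\to2\lambda\in(0,\infty)$. Let $\varphi_n(t)$ be the correlation coefficient of $f_n(X(0))$ and $f_n(X(t))$. If
\[
|\varphi_n'(0)|\int_0^\infty\varphi_n(t)\,dt\to1,
\]
then $C_n/2$ converges in distribution to a Poisson variable with mean $\lambda$.
\end{proposition}

Below, $K$ and $c$ denote positive constants which may change from line to line.

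\section{Proofs of general results}

In this section all functions depend on finitely many bits. Let $\calL$ be the generator of the dynamics, let $\calE(F,G)=-\E[F\calL G]$, and write $\calE(F)=\calE(F,F)$. If bit $e$ has mean $p_e$, and $\omega_e$ denotes $\omega$ with that bit set to 0, then
\begin{equation}\label{e.form}
\calE(F)=\sum_e(1-p_e)\,\E\bigl[(F(\omega)-F(\omega_e))^2\bigr].
\end{equation}
We have $\Var(F)\le\calE(F)$ and $\E[C_n]=2\calE(f_n)$. The next inequality is standard in the theory of Dirichlet forms \cite{FOT}.

\begin{lemma}\label{l.max}
$\Pro(\exists t\in[0,1]:|F(X(t))|\ge1)\le e\,(\E[F^2]+\calE(F))$.
\end{lemma}

\begin{proof}
Let $\tau$ be the hitting time of $A=\{|F|\ge1\}$, and let $g(\omega)=\E[e^{-\tau}\mid X(0)=\omega]$. Then $g=1$ on $A$ and $g-\calL g=0$ off $A$. So every $G$ which equals 1 on $A$ satisfies
\[
\E[Gg]+\calE(G,g)=\E[G(g-\calL g)]=\E[g-\calL g]=\E[g].
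\]
Use this with $G=g$ and with $G=|F|\wedge1$. The Cauchy--Schwarz inequality then gives $\E[g]\le\E[F^2]+\calE(F)$. Finally, $\Pro(\tau\le1)\le e\,\E[g]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.poisson}]
Following Brown's approach to Poisson limits \cite{Br}, we show that a compensator becomes deterministic. Drop the index $n$, and put $a=\E[f]$ and $\nu=|\varphi'(0)|=\calE(f)/\Var(f)$. Thus $\nu a\to\lambda$. Let
\[
g=a+\nu\int_0^\infty e^{t\calL}(f-a)\,dt,\qquad v=g-f.
\]
Then $\calL g=-\nu(f-a)$, so
\[
\calE(v)=\calE(g)-2\calE(g,f)+\calE(f)=\calE(f)\Bigl(\nu\int_0^\infty\varphi(t)\,dt-1\Bigr)\to0.
\]
Since $\E[v]=0$, also $\E[v^2]\to0$. By Lemma \ref{l.max}, $v^*:=\sup_{t\le1}|v(X(t))|\to0$ in probability.

Let $U_t$ count the jumps of $f(X(\cdot))$ from 0 to 1 up to time $t$. Where $f=0$, their rate is $\calL f=\nu a-\calL v$. The compensator of $U$ is therefore
\[
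\Lambda_t=\nu a\int_0^t(1-f)(X(s))\,ds-\int_0^t\bigl((1-f)\calL v\bigr)(X(s))\,ds.
\]
At $t=1$ the first term tends to $\lambda$ in probability. The second integral differs from
\[
\sum_{0<s\le1}\bigl(1-f(X(s-))\bigr)\bigl(v(X(s))-v(X(s-))\bigr)
\]
by the value of a martingale whose second moment is at most $2\calE(v)$. This sum telescopes over each of the at most $U_1+1$ intervals on which $f=0$, so its absolute value is at most $2(U_1+1)v^*$. Since $\E[U_1]$ is bounded, $\Lambda_1\to\lambda$ in probability.

For $0<z<1$, the process $z^{U_t}e^{(1-z)\Lambda_t}$, stopped when $\Lambda$ reaches $\lambda+1$, is a martingale bounded by $e^{\lambda+1}$. Hence $\E[z^{U_1}]\to e^{-(1-z)\lambda}$. Finally, $C_n=2U_1$ when $f(X(0))=f(X(1))=0$, an event whose probability tends to 1.
\end{proof}

\section{Proofs for percolation on trees}

To prove (\ref{e.main}) we apply Lemma \ref{l.max} to a function which is at least 1 whenever the cluster is finite and tall. We construct one such function for each scale $k$, with energy $O(kM_k^2)$ carried essentially by the first $k$ levels. Functions from different scales are then almost orthogonal, and averaging them lowers the energy. This is the mechanism of the logarithmic cutoff which shows that points in the plane have zero capacity. For a similar logarithmic threshold in the polarity of points for Gaussian fields, see \cite{HLX}.

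\subsection*{Static estimates}

Assume that $R_0<\infty$. Let $\calF_k$ be generated by the edges of level at most $k$, so that $Z_k=W_k/w_k$ is a martingale. For $j\le k$ and $x\in[0,1]$, let
\[
G_{j,k}(x)=1-\E[(1-x)^{W_k}\mid W_j=1].
\]
Then $G_{j,k}=g_{j+1}\circ\cdots\circ g_k$, where $g_i(x)=1-(1-\pi_ix)^{d_i}$, and $G_{j,k}'(0)=w_k/w_j$. The probability that a given vertex at level $j$ has an infinite open line of descent is $q_j=\lim_kG_{j,k}(1)$, and $G_{j,k}(q_k)=q_j$.

A vertex of the cluster at level $j$ makes a contribution $V$ to $Z_k$. Adding the variances of the martingale increments gives
\begin{equation}\label{e.moments}
\E[V]=\frac1{w_j},\qquad
\E[V^2]=\frac1{w_j}\Bigl(\frac1{w_j}+\sum_{i=j+1}^k\frac{1-\pi_i}{w_i}\Bigr)\le\frac{R_j}{w_j}.
\end{equation}
Lyons' theorem \cite{Ly}, in the form \cite[(3.1)]{PSS}, says that $\Pro(V>0)$ lies between $\E[V]^2/\E[V^2]$ and twice this number. With $\pi^*=\sup_k\pi_k$, it follows that
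\begin{equation}\label{e.lyons}
\tfrac12(1-\pi^*)R_j\le\frac1{w_jq_j}\le R_j.
\end{equation}

We next compare $G_{j,k}$ with a fractional linear map, a familiar device for branching processes in varying environment (see \cite{Ke}). For $x\in(0,1]$ put $\kappa(G,x)=x^2G'(0)G'(x)/G(x)^2$. By the chain rule, $\kappa(g\circ G,x)=\kappa(g,G(x))\,\kappa(G,x)$. If $1-\pi_ix=e^{-2y}$, direct computation gives $\kappa(g_i,x)=(d_i\sinh y/\sinh(d_iy))^2$. Since $\sinh(y)/y$ is increasing and lies between 1 and $e^{y^2/6}$,
\begin{equation}\label{e.kappa}
\exp\bigl(-\tfrac1{12}\log^2(1-g_i(x))\bigr)\le\kappa(g_i,x)\le1.
\end{equation}
Thus $\kappa(G_{j,k},x)\le1$. This gives the first of the following bounds and, on integrating from $x$ to 1, the second:
\begin{equation}\label{e.G}
G_{0,j}'(x)\le\frac1{x^2w_j},\qquad\frac1{G_{j,k}(x)}-\frac1{G_{j,k}(1)}\le\frac{w_j}{xw_k}.
\end{equation}

\subsection*{Tameness}

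All constants in this subsection are absolute. Write $|e|$ for the level of the edge $e$, and put
\[
\calE_0(F)=\E[F^2],\qquad\calE_j(F)=\sum_{|e|=j}\E\bigl[(F(\omega)-F(\omega_e))^2\bigr]\quad(j\ge1).
\]
Each $\calE_j^{1/2}$ is a seminorm, and $\E[F^2]+\calE(F)\le\sum_{j\ge0}\calE_j(F)$ by (\ref{e.form}). Let $V_k^e=Z_k(\omega)-Z_k(\omega_e)$ be the part of $Z_k$ which is reached through $e$. It is 0 if $|e|>k$, and $\sum_{|e|=j}V_k^e=Z_k$ if $1\le j\le k$.

\begin{lemma}\label{l.small}
Let $\rho\ge1/w_k$ and $\psi(z)=\one_{\{z>0\}}e^{-z/\rho}$. Then $\E[\psi(Z_k)]\le2\rho$, and for $1\le j\le k$,
\begin{equation}\label{e.small}
\sum_{|e|=j}\E\bigl[\psi(Z_k-V_k^e)\min(1,V_k^e/\rho)\bigr]\le64\rho.
\end{equation}
Moreover $\calE_j(\psi(Z_k))\le66\rho$ for all $j\ge0$.
\end{lemma}

\begin{proof}
Let $x=1-e^{-1/(\rho w_k)}$, so that $e^{-Z_k/\rho}=(1-x)^{W_k}$ and $1/(xw_k)\le2\rho$. Then $\E[\psi(Z_k)]=G_{0,k}(1)-G_{0,k}(x)$, which is at most $2\rho$ by (\ref{e.G}).

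Put $G=G_{0,j}$, $y=G_{j,k}(x)$ and $z=G_{j,k}(1)$. Given $\calF_j$, the variable $Z_k$ is a sum of $W_j$ i.i.d.\ contributions. Hence
\begin{align*}
\sum_{|e|=j}\E\bigl[\psi(Z_k-V_k^e)(1-e^{-V_k^e/\rho})\bigr]
&=y\,\E\bigl[W_j\bigl((1-y)^{W_j-1}-(1-z)^{W_j-1}\bigr)\bigr]\\
&=y\,(G'(y)-G'(z)).
\end{align*}
If $z\ge2y$, then by (\ref{e.G}) this is at most $1/(yw_j)\le2(1/y-1/z)/w_j$. If $z<2y$, we use that $G'$ is convex and nonnegative to get
\[
y\,(G'(y)-G'(z))\le2(z-y)G'(y/2)\le\frac{8(z-y)}{y^2w_j}\le\frac{16}{w_j}\Bigl(\frac1y-\frac1z\Bigr).
\]
By (\ref{e.G}), $1/y-1/z\le2\rho w_j$. Since $\min(1,v)\le2(1-e^{-v})$, we obtain (\ref{e.small}).

For the last claim, note that $0\le\psi\le1$ and
\[
|\psi(Z_k)-\psi(Z_k-V_k^e)|\le\psi(Z_k)\one_{\{V_k^e=Z_k\}}+\psi(Z_k-V_k^e)\min(1,V_k^e/\rho).
\]
The first term is nonzero for at most one edge at each level.
\end{proof}

The next lemma covers a fall of the martingale by a function of very small energy.

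\begin{lemma}\label{l.fall}
Let $1\le a<b$ be levels, let $\rho,\delta>0$, and let $\rho\le z'<z\le2\rho$ with $z-z'=3\delta\rho$. Suppose that $N:=\delta^2\rho/(18R_a)\ge2$. Then there is an $\calF_b$-measurable function $\Phi\ge0$, equal to 1 on $\{Z_a\ge z,\ Z_b\le z'\}$, such that
\[
\calE_j(\Phi)\le K\rho\,\delta^{-1}e^{-N}\qquad\mbox{for all }j\ge0.
\]
\end{lemma}

\begin{proof}
Put $s=z'+\delta\rho$. Let $\xi$ be 0 up to $s+\delta\rho$ and 1 from $z$ on. Let $\eta$ be 1 up to $z'$ and 0 from $s$ on. Interpolate linearly, so that both functions have Lipschitz constant $1/(\delta\rho)$. We take $\Phi=\xi(Z_a)\eta(Z_b)$. Note that $\rho\ge R_a\ge1/w_a$, so Lemma \ref{l.small} applies with $k=a$.

Let $\theta=\delta/(3R_a)$. Consider $\zeta w_a$ vertices of the cluster at level $a$, where $\zeta\ge s+\delta\rho$, and let $Y$ be their total contribution to $Z_b$. We have $\zeta\ge\rho$ and $s\le\zeta/(1+\delta/2)\le(1-\delta/3)\zeta$. By (\ref{e.moments}) and the bound $e^{-v}\le1-v+v^2/2$,
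\begin{equation}\label{e.chernoff}
\E[e^{\theta(s-Y)}\mid\calF_a]\le e^{\theta s-\theta\zeta+\theta^2R_a\zeta/2}\le e^{-N\zeta/\rho}\le e^{2-N}\,\frac\rho\zeta\,\psi(\zeta).
\end{equation}
With $A=\{Z_a\ge s+\delta\rho\}$, Lemma \ref{l.small} now gives
\begin{equation}\label{e.star}
\E\bigl[\one_A\,(Z_a/\rho)\,e^{\theta(s-Z_b)}\bigr]\le2e^{2-N}\rho.
\end{equation}
This bounds $\calE_0(\Phi)$. Also $\calE_j(\Phi)=0$ for $j>b$.

Let $|e|=j\le b$. Since $0\le\Phi\le1$, we have $(\Phi(\omega)-\Phi(\omega_e))^2\le S_e+T_e$, where
\begin{align*}
S_e&=\bigl(\xi(Z_a)-\xi(Z_a-V_a^e)\bigr)\,\eta(Z_b),\\
T_e&=\xi(Z_a-V_a^e)\,\bigl(\eta(Z_b-V_b^e)-\eta(Z_b)\bigr).
\end{align*}
The sum of the $S_e$ over level $j$ is at most $\delta^{-1}\one_A(Z_a/\rho)e^{\theta(s-Z_b)}$, and (\ref{e.star}) bounds its mean. For the other term we use
\[
T_e\le\delta^{-1}\,\one_{\{Z_a-V_a^e\ge s+\delta\rho\}}\,e^{\theta(s-(Z_b-V_b^e))}\min(1,V_b^e/\rho).
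\]

Suppose first that $j\le a$. Given $\calF_a$, the variables $V_b^e$ and $Z_b-V_b^e$ are independent, and the first has mean $V_a^e$. By (\ref{e.chernoff}) and Jensen's inequality,
\[
\E[T_e\mid\calF_a]\le\delta^{-1}e^{2-N}\psi(Z_a-V_a^e)\min(1,V_a^e/\rho).
\]
Summing over $e$ and using (\ref{e.small}) gives the required bound.

Now suppose that $a<j\le b$, so that $V_a^e=0$. Let $\phi=\E[e^{-\theta V}]$, where $V$ is the contribution to $Z_b$ of one vertex of the cluster at level $j$. By Jensen's inequality, $\phi\ge e^{-\theta/w_j}\ge e^{-\theta R_a}\ge1/2$. Therefore
\[
\sum_{|e|=j}\E[T_e\mid\calF_j]\le\delta^{-1}\one_A\,e^{\theta s}\,\frac{Z_j}\rho\,\phi^{W_j-1}
\le2\delta^{-1}\one_A\,e^{\theta s}\,\frac{Z_j}\rho\,\phi^{W_j}.
\]
An increasing and a decreasing function of $W_j$ are negatively correlated, so
\[
\E[Z_j\phi^{W_j}\mid\calF_a]\le Z_a\,\E[\phi^{W_j}\mid\calF_a]=Z_a\,\E[e^{-\theta Z_b}\mid\calF_a].
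\]
Another use of (\ref{e.star}) completes the proof.
\end{proof}

We now chain these functions along doubly exponential scales, as in Fernique's continuity argument for Gaussian processes \cite{Fe}. We read $\min(1,k/0)$ as 1.

\begin{lemma}\label{l.chain}
Let $1\le k<\ell$ and $M_k<\infty$. There is a function $F_k\ge0$ of finitely many edges, with $F_k\ge1$ on $\{W_k>0,\ W_\ell=0\}$, such that
\[
\calE_j(F_k)^{1/2}\le KM_k\min(1,k/j)\qquad\mbox{for all }j\ge0.
\]
\end{lemma}

\begin{proof}
With $k_i$ as in (\ref{e.M}), put
\[
\rho=4000M_k^2,\qquad\delta_i=\frac16\Bigl(\frac{(2^iR_{k_i})^{1/2}}{M_k}+2^{-i-1}\Bigr),\qquad z_i=\rho\Bigl(1+3\sum_{l\ge i}\delta_l\Bigr).
\]
Then $z_i$ decreases from $z_0=2\rho$ to $\rho$. Also $\delta_i^2\rho/(18R_{k_i})\ge6\cdot2^i$ and $\delta_i^{-1}\le12\cdot2^i$. Let $\Phi_i$ be the function of Lemma \ref{l.fall} for $(a,b,z,z')=(k_i,k_{i+1},z_i,z_{i+1})$, and let
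\[
F_k=e^2\psi(Z_k)+\sum_{i:\,k_i<\ell}\Phi_i.
\]
Suppose that $W_k>0$ and $W_\ell=0$. If $Z_k\le2\rho$, the first term is at least 1. Otherwise take the first $i$ with $Z_{k_{i+1}}\le z_{i+1}$. Then $Z_{k_i}>z_i$, so $k_i<\ell$ and $\Phi_i=1$.

The first term of $F_k$ is $\calF_k$-measurable, so it satisfies the energy bound by Lemma \ref{l.small}. If $j>k_{i+1}$, then $\calE_j(\Phi_i)=0$. If $j\le k_{i+1}$, then $e^{-2^{i+1}}\le\min(1,k/j)$, and so
\[
\calE_j(\Phi_i)^{1/2}\le KM_k2^{i/2}e^{-3\cdot2^i}\le KM_k\,2^{i/2}e^{-2^i}\min(1,k/j).
\]
It remains to sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.general}(i)]
The sequence $M_k$ is nonincreasing. Shifting $i$ by one in (\ref{e.M}) shows that it is finite for all $k$ or for none, and in the latter case there is nothing to prove.

Fix $\ell>n$, and let $n_m=\lfloor n2^{-m}\rfloor$ for $0\le m\le\log_2n$. Put
\[
B=\sum_m\frac1{n_mM_{n_m}^2},\qquad c_m=\frac1{Bn_mM_{n_m}^2},\qquad F=\sum_mc_mF_{n_m}.
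\]
Since $\sum c_m=1$, we have $F\ge1$ on $\{W_n>0,\ W_\ell=0\}$. For $l\ge m$ we have $n_m\ge2^{l-m}n_l$, and hence
\[
\sum_{j\ge0}\min\Bigl(1,\frac{n_m}j\Bigr)\min\Bigl(1,\frac{n_l}j\Bigr)\le n_l\Bigl(3+\log\frac{n_m}{n_l}\Bigr)\le K\sqrt{n_mn_l}\;2^{-(l-m)/4}.
\]
Writing $x_m=c_m\sqrt{n_m}\,M_{n_m}$, we get from Lemma \ref{l.chain} that
\[
\sum_{j\ge0}\calE_j(F)\le K\sum_{m,l}x_mx_l\,2^{-|l-m|/4}\le K\sum_mx_m^2=\frac KB.
\]
By Lemma \ref{l.max}, the event $\{W_n>0,\ W_\ell=0\}$ occurs at some time in $[0,1]$ with probability at most $K/B$. Letting $\ell\to\infty$ gives $\Pro(H\ge n)\le K/B$. The intervals $(n_m/2,n_m]$ cover $\{1,\ldots,n\}$, so $\sum_{k\le n}1/(k^2M_k^2)\le4B$. This proves (\ref{e.main}).

If the series diverges, then $H<\infty$ a.s. For every $n>H$ and $t\in[0,1]$, the value $f_n(X(t))$ is the indicator that the cluster is infinite at time $t$. In particular $C_n$ is eventually constant, and so $\{C_n\}$ is tight.
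\end{proof}

\subsection*{Semi-volatility}

From here on, constants may depend on the tree and on $\{\pi_k\}$.

\begin{lemma}\label{l.corr}
If $h$ is a bounded function of the open cluster of the root and $h_k=\E[h\mid\calF_k]$, then
\[
\E\Bigl[\Bigl(\int_0^1h(X(t))\,dt\Bigr)^2\Bigr]\le K\sum_{k\ge0}\frac{\E[h_k^2]}{(k+1)^2}.
\]
\end{lemma}

\begin{proof}
Let $S$ be a finite subtree containing the root. Call an edge of $S$ terminal if no edge of $S$ descends from it, and inner otherwise. Put
\[
\chi_S=\prod_{e\ {\rm inner}}\frac{\omega(e)}{\sqrt{\pi_{|e|}}}\ \prod_{e\ {\rm terminal}}\frac{\omega(e)-\pi_{|e|}}{\sqrt{\pi_{|e|}(1-\pi_{|e|})}}.
\]
This has norm 1. It is a function of the cluster, since it vanishes unless all the inner edges are open. If $S\ne S'$, an edge of greatest level in their symmetric difference is terminal in one tree and absent from the other. Hence $\E[\chi_S(X(0))\chi_{S'}(X(t))]=0$ for all $t\ge0$. By counting dimensions, the $\chi_S$ with $S$ of height at most $k$ form an orthonormal basis for the functions of the cluster cut at level $k$. The projection of $h$ on their span is $h_k$.

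Each edge of $S$ contributes a factor at most $r_t:=\pi^*+(1-\pi^*)e^{-t}$ to $\E[\chi_S(X(0))\chi_S(X(t))]$. So for $t>0$,
\[
\E[h(X(0))h(X(t))]\le\sum_S\E[h\chi_S]^2\,r_t^{{\rm height}(S)}=(1-r_t)\sum_{k\ge0}r_t^k\,\E[h_k^2].
\]
Since $1-r_t\asymp t$ on $[0,1]$, we have $\int_0^1(1-r_t)r_t^k\,dt\le K/(k+1)^2$, and the lemma follows.
\end{proof}

Let $A_k$ be the event that exactly one vertex at level $k$ lies on an infinite open ray from the root. These events decrease with $k$, and
\[
u_k:=\Pro(A_k)=q_kG_{0,k}'(q_k)=\frac{q_0^2}{w_kq_k}\prod_{i=1}^k\kappa(g_i,q_i).
\]
Since $g_i(q_i)=q_{i-1}<1$, it follows from (\ref{e.lyons}) and (\ref{e.kappa}) that
\begin{equation}\label{e.u}
u_k\asymp R_k\qquad\mbox{whenever }\sum_jq_j^2<\infty.
\end{equation}
For a set $J$ of positive levels, let $D_J$ count the times in $[0,1]$ at which the closing of an edge with level in $J$ turns the cluster from infinite to finite.

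\begin{lemma}\label{l.flips}
If $J$ is finite, then $\mu:=\E[D_J]=\sum_{j\in J}(1-\pi_j)u_j$, and
\[
\E[D_J^2]\le K\mu+K\mu^2\sum_{k=0}^{\max J}\frac1{(k+1)^2u_k}.
\]
If $\sum_k1/(k^2u_k)<\infty$, then $C_n\to\infty$ with positive probability, and $\{f_n\}$ is semi-volatile.
\end{lemma}

\begin{proof}
Level $j$ contains one open pivotal edge if $A_j$ occurs, and none otherwise. So $D_J$ has compensator $\Lambda=\int_0^1h(X(t))\,dt$, where $h=\sum_{j\in J}(1-\pi_j)\one_{A_j}$. This gives the formula for $\mu$, and also $\E[(D_J-\Lambda)^2]=\mu$.

Fix $k$. For $j\ge k$, the probability $\Pro(A_j\mid\calF_k)$ is a deterministic multiple of $W_k(1-q_k)^{W_k-1}$, and hence equals $(u_j/u_k)\Pro(A_k\mid\calF_k)$. The terms of $h$ with $j>k$ therefore contribute to $h_k$ a function whose second moment is at most $\mu^2/u_k$. There are no such terms if $k\ge\max J$. The terms with $j\le k$ contribute a function whose second moment is at most $2\sum_{j\in J,\,j\le k}j(1-\pi_j)u_j$. Since $\sum_{k\ge j}(k+1)^{-2}\le1/j$, Lemma \ref{l.corr} gives the stated bound for $\E[\Lambda^2]$, and hence for $\E[D_J^2]$.

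Suppose that $\sum1/(k^2u_k)<\infty$. Then $\sum u_k=\infty$, by the Cauchy--Schwarz inequality. The Paley--Zygmund inequality with $J=\{1,\ldots,m\}$, $m\to\infty$, shows that $D_{\{1,2,\ldots\}}=\infty$ with positive probability. Each time counted is a jump of $f_n$ for all large $n$, so $C_n\to\infty$ on this event. On the other hand, $C_n=0$ for all $n$ if the edges at the root stay closed during $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.general}(ii)]
By (\ref{e.lyons}) and $w_j\ge cj$,
\[
\sum_{j\ge1}q_j^2\le K\sum_{j\ge1}\frac1{jw_jR_jR_{j+1}}=K\sum_{j\ge1}\frac1j\Bigl(\frac1{R_{j+1}}-\frac1{R_j}\Bigr)\le K\sum_{k\ge1}\frac1{k(k+1)R_{k+1}}.
\]
The last sum is finite. Now apply (\ref{e.u}) and Lemma \ref{l.flips}.
\end{proof}

\subsection*{Consequences and an example}

\begin{proof}[Proof of Theorem \ref{t.regular}]
We have $R_n\ge\sum_{k=n}^{2n}1/w_k\ge cn/w_n$. In particular $w_n\ge cn$, since $R_n\le R_0$. If $\sum w_n/n^3<\infty$, then Theorem \ref{t.general}(ii) applies.

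If the series diverges, the index of regular variation is at least 2. By Potter's bounds, $w_m\ge c(m/n)^{3/2}w_n$ for $m\ge n\ge1$. Hence $R_m\le K(n/m)^{1/2}\,n/w_n$ for $m\ge n$, and $M_n^2\le Kn/w_n$. So Theorem \ref{t.general}(i) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.phase}]
The proofs of parts (ii) and (iii) of \cite[Theorem 1.16]{JS} use the growth of $w_n$ only through the criteria of \cite{HPS} and \cite{Ly}. They give lameness when $\sum1/(nw_n)=\infty$, and Type 1 semi-volatility when $\sum1/(nw_n)<\infty=\sum1/w_n$. Part (iv) of that theorem gives Type 1 semi-volatility for $\alpha=1$, $1<\beta\le2$. This proves (i) and (ii).

Let $(\alpha,\beta)>(1,2)$. Then $w_n/(n(\log n)^\gamma)\to\infty$ for some $\gamma>2$. Under this condition, Theorem 1.2(i) and Lemma 3.2 of \cite{PSS} say that the root percolates throughout $[0,1]$ with positive probability. As in \cite{JS}, apply this to the subtree of one child of the root. With positive probability, the edge to that child also switches exactly once, while the other edges at the root stay closed. Hence $\inf_n\Pro(C_n=1)>0$, which excludes both lameness and Type 1. Theorem \ref{t.regular} now gives (iii) and (iv).
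\end{proof}

For $j\le n$, let $u_{j,n}$ be the probability that exactly one vertex at level $j$ lies on an open path from the root to level $n$. It is nonincreasing in $j$, and it equals $zG_{0,j}'(z)$ with $z=G_{j,n}(1)\ge q_j$. By (\ref{e.form}), (\ref{e.lyons}) and (\ref{e.G}),
\begin{equation}\label{e.mean}
\E[C_n]=2\sum_{j=1}^n(1-\pi_j)u_{j,n},\qquad u_{j,n}\le\min\bigl(R_j,\,G_{0,j}'(q_j)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t.square}]
Here $R_k$, $M_k^2$ and $q_k$ all have order $1/k$, and so does $u_k$ by (\ref{e.u}). Theorem \ref{t.general}(i) gives the almost sure statements and $\Pro(H\ge n)\le K/\log n$. By (\ref{e.mean}), $\E[C_n]\le K\log n$. Since $C_\infty=C_n$ when $H<n$,
\[
\Pro(C_\infty>x)\le\frac K{\log n}+\frac{K\log n}x.
\]
Taking $\log n\asymp\sqrt x$ gives the upper bound on the tail.

For the lower bounds, let $L=\log n$ and $D=D_{\{n+1,\ldots,n^2\}}$. Then $D\le C_\infty$, and $D>0$ implies $H\ge n$. By Lemma \ref{l.flips}, $\E[D]\asymp L$ and $\E[D^2]\le KL^3$. For a small fixed $\epsilon>0$,
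\[
\E[D\one_{\{D\le\epsilon L^2\}}]\le\epsilon L^2\,\Pro(H\ge n)\le\tfrac12\E[D].
\]
The Cauchy--Schwarz inequality gives $\Pro(D>\epsilon L^2)\ge\E[D]^2/(4\E[D^2])\ge c/L$. This proves both lower bounds. In particular $\E[C_\infty]=\infty$, and $\E[C_n]\to\infty$ by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.notest}]
Let $L=4^{20}$, $\ell_i=L^i$, $n_0=0$ and $n_i=\ell_1+\cdots+\ell_i$. Given positive integers $b_i$, join each vertex at level $n_{i-1}$ to level $n_i$ by $b_i2^{\ell_i}$ paths which share only their first vertex. For the first tree take $b_i\equiv20$. For the second take $b_i=400$ for odd $i$ and $b_i=1$ for even $i$. For $n_{i-1}<n\le n_i$ the mean of $W_n$ is $b_1\cdots b_i2^{n_i-n}$, so $w_n\le w_n'\le20w_n$.

The function $\gamma_i(x):=G_{n_{i-1},n_i}(x)=1-(1-2^{-\ell_i}x)^{b_i2^{\ell_i}}$ satisfies
\[
\gamma_i(x)\ge1-e^{-b_ix},\qquad b_i4^{-b_i}\le\gamma_i'(x)\le b_ie^{-(b_i-1)x}.
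\]
Every $\gamma_i$ maps $[1/2,1]$ into $[1/3,1]$, and those with $b_i\ge20$ map $[1/3,1]$ into $[1/2,1]$. So $q_{n_i}\ge1/3$ for all $i$ in both trees, and both percolate. Note also that $G_{0,n_i}'(q_{n_i})=\prod_{l=1}^i\gamma_l'(q_{n_l})$.

In the first tree, $u_k\ge u_{n_i}\ge\frac13(20/L)^i$ for $k\le n_i$. Hence
\[
\sum_{k\ge1}\frac1{k^2u_k}\le\sum_{i\ge1}2L^{-(i-1)}\cdot3(L/20)^i<\infty,
\]
and Lemma \ref{l.flips} gives semi-volatility. In the second tree, for $n_i<j\le n$, (\ref{e.mean}) gives
\[
u_{j,n}\le u_{n_i,n}\le(400e^{-133})^{i/2}\le L^{-2i}.
\]
Thus $\E[C_n]\le\sum_{i\ge0}L^{i+1}L^{-2i}\le2L$ for all $n$, and the sequence is tame.
\end{proof}

\noindent{\bf Remark.} In the second tree $R_k\ge20^{-i-1}$ for $k\le n_i$, so $\sum1/(k^2R_k)<\infty$. The hypothesis $\inf w_n/n>0$ therefore cannot be removed from Theorem \ref{t.general}(ii).

\section{Proof for iterated 3-majority}

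\begin{proof}[Proof of Theorem \ref{t.maj}]
By symmetry we may assume that $p_n\le1/2$. Then $a_k$ is nonincreasing in $k$, and $2a_k^2\le a_{k+1}\le3a_k^2$. Put $s_k=a_k(1-a_k)$, and let $\varphi_k(t)$ be the correlation between the states at times 0 and $t$ of a vertex at height $k$. These quantities depend on $n$ through $p_n$.

Expand the majority of three bits of mean $a_k$ in the centred bits. The coefficients in degrees 1, 2 and 3 are $2s_k$, $1-2a_k$ and $-2$. Hence $\varphi_0(t)=e^{-t}$ and $\varphi_{k+1}=Q_k(\varphi_k)$, where
\[
Q_k(x)=\frac{12s_kx+3(1-4s_k)x^2+4s_kx^3}{3+4s_k}.
\]
This is a convex combination of $x^2$ and $(3x+x^3)/4$. For $x\in[0,1]$ we have
\begin{equation}\label{e.Q}
Q_k(x)\le\frac{3x+x^3}4,\qquad Q_k(x)\le x(x+4a_k).
\end{equation}

We use the usual branching description of the spectrum of an iterated function (see \cite{GS}). Namely, $\varphi_k(t)=\E[e^{-tN_k}]$, where $N_k\ge1$ is the size of generation $k$ in a branching process with successive offspring generating functions $Q_{k-1},\ldots,Q_0$. The law with generating function $Q_k$ has mean $6/(3+4s_k)\in[3/2,2]$ and variance at most $16s_k/3$. So, with $\nu_k=\E[N_k]=|\varphi_k'(0)|$,
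\begin{equation}\label{e.var}
\Var(N_k/\nu_k)\le3\sum_{j=0}^{k-1}(2/3)^js_{k-1-j}\le9/4.
\end{equation}
From $e^{-v}\le1-v+v^2/2$ we get $\varphi_k(1/\nu_k)\le\varphi_k(1/(4\nu_k))\le7/8$. The first bound in (\ref{e.Q}) then yields
\begin{equation}\label{e.decay}
\varphi_{k+i}(1/\nu_k)\le(19/20)^i\qquad(i\ge0).
\end{equation}

(i). The case $\lambda=0$ follows from Markov's inequality, so let $\lambda>0$. Since $\lambda_n=\nu_ns_n$, we have $a_n\asymp1/\nu_n$, and so $c2^{-n}\le a_n\le K(2/3)^n$. By Proposition \ref{p.poisson}, it is enough to prove that $\nu_n\int_0^\infty\varphi_n\to1$. This quantity equals $\E[\nu_n/N_n]\ge1$, so only an upper bound is needed. Put $t_j=1/\nu_{n-j}$, so that $\nu_nt_j\le2^j$, and put $J=\lfloor\sqrt n\rfloor$. We fix $j\ge30$ and split the integral at $t_j$ and $t_J$.

As $a_{k+1}\ge2a_k^2$, we have $a_{n-i}\to0$ for each fixed $i$. By (\ref{e.var}), $N_n/\nu_n\to1$ in probability. Hence $\varphi_n(x/\nu_n)\to e^{-x}$, and
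\begin{equation}\label{e.part1}
\limsup_n\ \nu_n\int_0^{t_j}\varphi_n(t)\,dt\le1.
\end{equation}

For large $n$, let $m\le n$ be the largest integer with $a_{n-m}\le1/16$. Then $3a_n\le(3/16)^{2^m}$, so $2^m\le Kn$. In particular $m<n$ and $a_{n-m-1}>1/16$. This gives $a_{n-m}\ge1/128$ and $a_n\ge16^{-2^{m+1}}$, so also $2^m\ge cn$. By (\ref{e.Q}),
\[
\varphi_{k+1}+4a_{k+1}\le(\varphi_k+4a_k)^2.
\]
Let $30\le l\le J$ and $i=\min(l-30,m)$. By (\ref{e.decay}), $\varphi_{n-i}(t_l)+4a_{n-i}\le1/2$. Therefore $\varphi_n(t_l)\le2^{-2^i}\le2^{-2^{l-30}}+2^{-cn}$. Since $\varphi_n$ is decreasing and $2^{J-cn}\to0$,
\begin{equation}\label{e.part2}
\limsup_n\ \nu_n\int_{t_j}^{t_J}\varphi_n(t)\,dt\le\sum_{l\ge j}2^{l+1}2^{-2^{l-30}}.
\end{equation}

Finally, let $y_k=\varphi_k(t_J)/a_k$. By (\ref{e.Q}), $y_{k+1}\le y_k(y_k+4)/2$, which is at most $3y_k$ as long as $y_k\le2$. By (\ref{e.decay}), $y_{n-m}\le128(19/20)^{J-m}$. Since $m=O(\log n)$, we have $3^my_{n-m}\to0$, and so $y_n\to0$. As $N_n\ge1$, we have $\varphi_n(t)\le\varphi_n(t_J)e^{-(t-t_J)}$ for $t\ge t_J$. Hence
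\[
\nu_n\int_{t_J}^\infty\varphi_n(t)\,dt\le\nu_na_ny_n\to0.
\]
Adding this to (\ref{e.part1}) and (\ref{e.part2}), and letting $j\to\infty$, proves (i).

(ii). By passing to subsequences, we may assume that $a_n$ is either bounded away from 0 or tends to 0. In the first case the sequence is nondegenerate. It is also noise sensitive, since $\varphi_n(t)\to0$ for each $t>0$ by (\ref{e.Q}). Such sequences are volatile \cite[Proposition 1.17]{JS}.

In the second case, fix $\lambda>0$. As a function of the bias, $\lambda_n$ is continuous and vanishes at 0. So for large $n$ it equals $\lambda$ at some bias $p_n'\le p_n$. Part (i) and the monotone coupling of the two dynamics give
\[
\liminf_n\Pro(\exists t\in[0,1]:f_n(X(t))=1)\ge1-e^{-\lambda}.
\]
Thus this probability tends to 1, while $\Pro(f_n=1)\to0$. By \cite[Corollary 1.6]{JS}, these two facts imply volatility.

(iii). Let $\tau_k=(1-4s_k)/(4s_k)$. From $s_{k+1}=s_k^2(3+4s_k)$ and $s_k\le1/4$ we get
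\[
\frac{\tau_{k+1}}{\tau_k}=1+\frac{1+s_k}{s_k(3+4s_k)}\ge\frac94.
\]
Let $i=\lfloor\log_2n\rfloor$, so that $n^{\alpha_0}\ge(3/2)^i$. Then $\tau_0\ge(1-2p_n)^2\ge4(4/9)^{n-i}$. Hence $\tau_{n-i}\ge4$, which gives $a_{n-i}\le1/18$. It follows that $3a_n\le6^{-2^i}\le6^{-n/2}$, and $\lambda_n\le2^na_n\to0$.
\end{proof}

\end{document}
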